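# List-decodable codes for the Z-channel at the Plotkin point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study binary codes that can be decoded into lists of size $L-1$ when an adversary turns up to $\tau n$ ones into zeros. Such codes can be exponentially large for $\tau$ below a threshold $\tau_L$, the Plotkin point, and have bounded size above it. Polyanskii and Zhang conjectured that the largest size at $\tau=\tau_L$ is $\Theta_L(n^{3/2})$. We show that the exponent tends instead to $3/4$, exponentially fast in $L$. For every $L\ge4$ the largest size lies between $\Omega_L((n/\log n)^{3/4})$ and $O_L(n^{3\gamma/4})$, where $\gamma=1/(1-2^{-\lfloor L/2\rfloor})$. We also answer their question about linear programming bounds. The rate at distance $\varepsilon$ below the Plotkin point is $\varepsilon^2$ up to a factor $O_L(\log(1/\varepsilon))$, and their Elias–Bassalygo bound is never tight.

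## I. Introduction

On the Z-channel a transmitted $1$ may be received as $0$, while a transmitted $0$ is never corrupted. A code $\mathcal C\subseteq\{0,1\}^n$ is $(L-1)$-list-decodable with radius $\tau$ if no word can be obtained from $L$ different codewords by at most $\tau n$ such errors. Let $M_L(n,\tau)$ be the largest size of such a code, and put

$$\phi(w)=w-w^L,\qquad w_*=L^{-1/(L-1)},\qquad \tau_L=\phi(w_*)=\max_{0\le w\le1}\phi(w).$$

The size $M_L(n,\tau)$ grows exponentially in $n$ for $\tau<\tau_L$ and stays bounded for $\tau>\tau_L$ [LLP22, ZBJ20]. Polyanskii and Zhang [PZ21] proved that $\sup_n M_L(n,\tau_L+\varepsilon)=\Theta_L(\varepsilon^{-3/2})$, using codes of length $\exp(\Theta_L(\varepsilon^{-3/2}))$. Below $\tau_L$ they gave a random coding bound and a bound of Elias–Bassalygo type.

They left two problems open. One is to find $M_L(n,\tau_L)$, which they conjectured to be $\Theta_L(n^{3/2})$. The other is to improve the Elias–Bassalygo bound by linear programming, although the Z-distance does not define an association scheme. This paper addresses both.

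## II. Overview of our results and techniques

Throughout, $h=\lfloor L/2\rfloor$ and $\gamma=1/(1-2^{-h})$. Our main result covers the Plotkin point and all radii above it.

**Theorem 1.** *For every $L\ge4$ there are $c,C>0$ such that, for all $n\ge2$ and $0\le\varepsilon\le1$,*

$$c\,\min\Big\{\varepsilon^{-3/2},\ \Big(\frac n{\log n}\Big)^{3/4}\Big\}\ \le\ M_L(n,\tau_L+\varepsilon)\ \le\ C\,\min\big\{\varepsilon^{-3/2},\ n^{3\gamma/4}\big\}.$$

*Here $0^{-3/2}=\infty$.*

The exponent $3\gamma/4$ equals $1$ for $L=4,5$, equals $6/7$ for $L=6,7$, and equals $4/5$ for $L=8,9$. In general it is $3/4+O(2^{-L/2})$. The theorem also nearly determines how long an order-optimal code above the Plotkin point must be. Size $\Omega_L(\varepsilon^{-3/2})$ is attained at length $O_L(\varepsilon^{-2}\log(1/\varepsilon))$, and it requires length $\Omega_L(\varepsilon^{-2+2^{1-h}})$.

For the second result, let $R_L(\tau)=\limsup_n\frac1n\log M_L(n,\tau)$. Let $R_L(w,\tau)$ be the same quantity for codes of constant relative weight $w$. With $H$ denoting binary entropy, the Elias–Bassalygo bound of [PZ21] reads $R_L(w,\tau)\le E_L(w,\tau)$, where

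$$E_L(w,\tau)=\min\big\{H(w)-\lambda_0H(w_0)-\lambda_1H(w_1)\big\}.$$

The minimum is over $\lambda_0,\lambda_1,w_0,w_1\in[0,1]$ such that

$$\lambda_0+\lambda_1=1,\qquad \lambda_0w_0+\lambda_1w_1=w,\qquad \lambda_0\phi(w_0)+\lambda_1\phi(w_1)\le\tau .$$

**Theorem 2.** *Let $L\ge2$.*

1. *There are $c,C>0$ such that $c\,\varepsilon^2\le R_L(\tau_L-\varepsilon)\le C\,\varepsilon^2\log(1/\varepsilon)$ for all sufficiently small $\varepsilon>0$.*
2. *We have $R_L(w,\tau)<E_L(w,\tau)$ whenever $0<w<1$ and $0<\tau<\phi(w)$.*

These results leave two gaps. Theorem 1 determines the limit of the exponent, but not its exact value for any fixed $L$. Theorem 2 leaves a logarithmic factor.

The proofs have four ingredients.

1. (Upper bound for constant-weight codes.) Near the Plotkin point, the common support of any $L$ codewords is at most slightly larger than its average. The amount by which a list falls short of the allowed intersection is therefore a nonnegative function with small mean. We use it as a measure and apply the Cauchy–Schwarz inequality to a $2j$-fold correlation of the codewords. This bounds the $2j$-th moment of the inner products between *columns* in terms of the $(2j-2)$-th. Iterating gives a lower bound on $n$ (Theorem 5).
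2. (Upper bound for general codes.) We apply Theorem 5 to weight windows of width about $n^{-1/2}$ near $w_*$, and double counting elsewhere.
3. (Construction.) We sample the columns at random from a distribution with exact column weights in each of several weight classes.
4. (Linear programming bound.) Rescaling each coordinate by a power of its column weight turns a code near the Plotkin point into a spherical code with small inner products. Linear programming on the sphere then applies.

Sec. V proves Theorem 1 and Sec. VI proves Theorem 2.

## III. Relation to prior works

The threshold for symmetric errors is due to Blinovsky [Bli86], and code sizes above it were studied by Alon, Bukh and Polyanskiy [ABP19]. For the Z-channel we reuse the double counting of [LLP22] and the non-uniform slicing by weight of [PZ21]. The bound $O_L(\varepsilon^{-3/2})$ in Theorem 1 is from [PZ21]. Our construction is a sampled version of theirs, which builds on [ABP19]. The lower bound in Theorem 2 is standard random coding.

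The main new step is Theorem 5. For $L=2$ it is, up to constants, Levenshtein's bound of degree three [Lev98]. The exchange of row and column moments in its proof goes back to Welch [Wel74]. Lower bounds of order $\theta^{-2}$ on the size of almost independent sample spaces with error $\theta$ follow from Alon's rank bound [Alo09]. That argument needs two-sided control of the correlations, whereas list-decodability gives only a one-sided constraint.

For symmetric errors, linear programming bounds were brought into list-decoding by Ashikhmin, Barg and Litsyn [ABL00] and by Polyanskiy [Pol16]. We use the bound of Kabatiansky and Levenshtein [KL78] as a black box.

## IV. Preliminaries

For $x\in\{0,1\}^n$ let $w(x)$ be its relative weight. Let $p(x_1,\dots,x_L)$ be the fraction of coordinates at which all of $x_1,\dots,x_L$ equal $1$. The best common output for these words is the indicator of those coordinates. Hence a code is $(L-1)$-list-decodable with radius $\tau$ exactly when

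$$\max_i w(x_i)-p(x_1,\dots,x_L)>\tau\qquad\text{for all distinct codewords }x_1,\dots,x_L. \tag{1}$$

We then say that the code *has radius* $\tau$. The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $L$ and on a parameter $\delta$ where one appears.

For $m,w\in[0,1]$ we have

$$(L-1)w^{L-2}(m-w)^2\ \le\ m^L-w^L-Lw^{L-1}(m-w)\ \le\ \tbinom L2(m-w)^2, \tag{2}$$

because the middle expression equals $(m-w)^2\sum_{i=0}^{L-2}(i+1)w^im^{L-2-i}$. Since $Lw_*^{L-1}=1$, this gives

$$\kappa(w-w_*)^2\le\tau_L-\phi(w)\le\tbinom L2(w-w_*)^2,\qquad \kappa=(L-1)w_*^{L-2}\le2. \tag{3}$$

An *array* is an $M\times n$ binary matrix $(x_{a,k})$ whose rows need not be distinct. We write $m_k=\frac1M\sum_ax_{a,k}$ for the mean of column $k$, and $\mathbf E_k$ for the average over $k\in[n]$. For $\mathbf a\in[M]^L$ put $p(\mathbf a)=p(x_{a_1},\dots,x_{a_L})$, and call $\mathbf a$ *proper* if its entries are distinct. The symbol $\mathbf E$ without a subscript refers to a uniformly random $\mathbf a\in[M]^L$. Thus

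$$\mathbf E\,p=\mathbf E_k\,m_k^L,\qquad \Pr\{\mathbf a\text{ is not proper}\}\le\tbinom L2/M. \tag{4}$$

The first lemma is the usual double counting.

**Lemma 3.** *Suppose a code has radius $\tau$ and all its weights lie in $[w,w+\beta]$, where $0<\beta\le1$ and $\tau-\phi(w)\ge2\beta$. Then its size is at most $L^2/\beta$.*

*Proof.* Let the size be $M\ge L$. By (1), every proper $\mathbf a$ satisfies $0\le p(\mathbf a)<w+\beta-\tau\le w^L-\beta$. By (4) and convexity, $w^L\le\mathbf E\,p\le w^L-\beta+\binom L2/M$. ∎

**Definition.** An array has *profile* $(w_k)_{k\in[n]}$ if its columns are partitioned into blocks such that $w_k$ is constant on each block, and every row has relative weight $w_k$ on the block containing $k$. It has *excess at most* $\theta$ if $p(\mathbf a)\le\mathbf E_kw_k^L+\theta$ for every proper $\mathbf a$.

If $g_k$ is constant on blocks, then for every row $a$,

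$$\mathbf E_k\,g_kx_{a,k}=\mathbf E_k\,g_kw_k=\mathbf E_k\,g_km_k. \tag{5}$$

Both of our upper bounds divide by column means. The next lemma makes this possible.

**Lemma 4.** *Let an array have a profile with all $w_k\ge\delta>0$, and excess at most $\theta$, where $\theta\ge1/M$. By turning at most $C\theta n$ zeros of each row into ones, we can obtain an array with a profile $w_k'\ge w_k$ on the same blocks and with excess at most $C\theta$. Its column means satisfy*

$$m_k'\ge\delta/2\ \text{ for all }k,\qquad \mathbf E_k(m_k'-w_k')^2\le C\theta, \tag{6}$$

$$\mathbf E_k\big[(w'_k)^{L}(w_k'/m_k')^{\alpha}\big]\le\mathbf E_k(w'_k)^{L}+C\theta\qquad(0\le\alpha\le L). \tag{7}$$

*Proof.* By (4), $\mathbf E_km_k^L\le\mathbf E_kw_k^L+L^2\theta$. Average (2) over the columns. The linear term vanishes by (5), so $\mathbf E_k(m_k-w_k)^2\le C\theta$. Call a column *light* if $m_k<\delta/2$. By Chebyshev's inequality there are at most $C\theta n$ light columns.

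Consider a block with $b$ light columns, in which every row has $z$ zeros. In each row, change exactly $\min\{b,z\}$ zeros of this block, including all those in light columns. Do this in every block.

The new array has a profile $w_k'\ge w_k$ and no light columns. Each $p(\mathbf a)$ has grown by at most $LC\theta$, so the new excess is at most $C\theta$. Repeating the first paragraph for the new array gives (6).

For (7), expand $m\mapsto(w'_k)^{L+\alpha}m^{-\alpha}$ at $m=w_k'$. Its second derivative is at most $C$ on $[\delta/2,1]$, and its linear term averages to zero by (5). Now use (6). ∎

## V. List-decodable codes at and above the Plotkin point

### A. Upper bound for constant-weight codes

**Theorem 5.** *Let $L\ge2$ and $0<\delta\le w\le1-\delta$. Suppose all rows of an $M\times n$ array have relative weight $w$, and $p(\mathbf a)\le w^L+\theta$ for every proper $\mathbf a$, where $\theta\ge1/M$. Then*

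$$\frac1n\le C\left(\theta^2+\Big(\frac\theta M\Big)^{1/\gamma}\right).$$

*Proof.* We may assume that $\theta$ is below any fixed constant. Apply Lemma 4 with a single block, drop the primes, and multiply $\theta$ by a constant. Now $\delta\le w\le1-\delta/2$, the excess is at most $\theta$, and (6) and (7) hold.

Center the columns and define

$$f_{a,k}=x_{a,k}-m_k,\qquad K_{kl}=\frac1M\sum_af_{a,k}f_{a,l},\qquad \mu_j=\mathbf E_{k,l}\,K_{kl}^{2j}.$$

We have $\sum_af_{a,k}=0$ and $|f_{a,k}|\le1$, and $1=\mu_0\ge\mu_1\ge\cdots$. By (6), at least half of the columns satisfy $|m_k-w|\le\delta/4$. Since $K_{kk}=m_k(1-m_k)$, the diagonal terms alone give

$$\mu_h\ge c/n. \tag{8}$$

To bound the moments from above, fix $1\le j\le h$ and put $r=L-2j\ge0$. Let $N(\mathbf a)$ count the pairs $i<i'$ with $a_i=a_{i'}$, and define

$$D(\mathbf a)=w^L+\theta-p(\mathbf a)+N(\mathbf a),\qquad T(\mathbf a)=\mathbf E_k\prod_{i=1}^{2j}f_{a_i,k}.$$

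The function $D$ is nonnegative. For proper $\mathbf a$ this is the hypothesis, and otherwise $N\ge1\ge p$. Therefore

$$\big(\mathbf E[DT]\big)^2\le\mathbf E[D]\cdot\mathbf E[DT^2]. \tag{9}$$

We estimate the three expectations in turn.

**The mean of $D$.** By (4) and convexity, $\mathbf E\,p\ge w^L$. Hence

$$\mathbf E[D]\le\theta+\tbinom L2/M\le L^2\theta. \tag{10}$$

**The first moment.** Since the columns of $f$ sum to zero, $\mathbf E\,T=0$ and $\frac1M\sum_ax_{a,l}f_{a,k}=K_{kl}$. The entries of $\mathbf a$ are independent, so

$$\mathbf E[pT]=\mathbf E_{k,l}\,m_l^{\,r}K_{kl}^{2j}\ge(\delta/2)^r\mu_j .$$

Next, $\mathbf E[\mathbf 1\{a_i=a_{i'}\}T]=0$ whenever some index in $[2j]$ lies outside $\{i,i'\}$. The only remaining case is $j=1$ with $\{i,i'\}=\{1,2\}$, where the value is $\frac1M\mathbf E_kK_{kk}\le\frac1M$. Thus

$$-\mathbf E[DT]\ge c\,\mu_j-\mathbf 1\{j=1\}/M. \tag{11}$$

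**The second moment.** Expanding the square gives $\mathbf E\,T^2=\mu_j$. If $i<i'\le2j$, then

$$\mathbf E[\mathbf 1\{a_i=a_{i'}\}T^2]=\frac1M\,\mathbf E_{k,l}\Big[K_{kl}^{2j-2}\cdot\frac1M\sum_af_{a,k}^2f_{a,l}^2\Big]\le\frac{\mu_{j-1}}M .$$

For every other pair the left side equals $\mu_j/M$. So $\mathbf E[NT^2]\le\binom L2\mu_{j-1}/M$.

It remains to bound from below

$$\mathbf E[pT^2]=\mathbf E_{k,l}\,\mathbf E_s\,m_s^{\,r}v_s^{2j},\qquad\text{where}\quad v_s=\frac1M\sum_ax_{a,s}f_{a,k}f_{a,l}.$$

Fix $k,l$ and write $K=K_{kl}$. Every row has weight $w$, so $\mathbf E_sv_s=wK$. By convexity, $X^{2j}\ge2jXY^{2j-1}-(2j-1)Y^{2j}$ for all real $X,Y$. Take

$$X=m_s^{r/(2j)}v_s,\qquad Y=K\big(w^{L-1}m_s^{-r/(2j)}\big)^{1/(2j-1)}.$$

Using $2j(L-1)=L(2j-1)+r$, we get

$$m_s^{\,r}v_s^{2j}\ge2j\,w^{L-1}K^{2j-1}v_s-(2j-1)K^{2j}\,w^L\Big(\frac w{m_s}\Big)^{r/(2j-1)}.$$

Averaging over $s$ and applying (7) gives $\mathbf E_s\,m_s^{\,r}v_s^{2j}\ge(w^L-C\theta)K^{2j}$. Hence $\mathbf E[pT^2]\ge(w^L-C\theta)\mu_j$. The terms $w^L\mu_j$ cancel in $\mathbf E[DT^2]$, leaving

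$$\mathbf E[DT^2]\le C\big(\theta\mu_j+\mu_{j-1}/M\big). \tag{12}$$

**The recursion.** Put $\sigma=\theta/M$, so that $M^{-2}\le\sigma\le\theta^2$. Substituting (10)–(12) into (9) yields

$$c\,\mu_j\le\mathbf 1\{j=1\}/M+C\theta\sqrt{\mu_j}+C\sqrt{\sigma\mu_{j-1}} .$$

Since $1/M\le\sqrt{\sigma\mu_0}$, it follows that $\mu_j\le C\big(\theta^2+\sqrt{\sigma\mu_{j-1}}\big)$ for every $1\le j\le h$. Starting from $\mu_0=1$ and using $\sigma\le\theta^2$, induction gives

$$\mu_j\le C\big(\theta^2+\sigma^{1-2^{-j}}\big).$$

The case $j=h$, together with (8), proves the theorem. ∎

Taking $\theta=1/M$ shows that a code of constant weight $w$ and radius $\phi(w)$ has $O_{L,w}(n^{\gamma/2})$ words.

**Remark 1.** For $L=4$ the exponent $1/\gamma=3/4$ in Theorem 5 is best possible. We see this by composing two codes in the manner of Naor and Naor [NN93].

Let $q=2^t\ge4$. An elliptic quadric in $\mathrm{PG}(3,q)$ gives a $[q^2+1,4]_q$ code in which a fraction $q/(q+1)$ of the nonzero words have weight $q^2-q$, and the rest have weight $q^2$ [CK86]. Concatenate it with the binary simplex code. The result has dimension $4t$ and length $n=(q^2+1)(q-1)$. Each nonzero word $x$ has bias $1-2w(x)\le\beta:=1/(q^2+1)$, with equality for the lighter words.

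The double-error-correcting BCH code supplies $q^2-1$ vectors in $\mathbb F_2^{4t}$, any four of which are linearly independent. By averaging, some linear isomorphism onto the concatenated code sends at least $M=q(q-1)$ of them to lighter words. The complements of these words have weight $w=(1+\beta)/2$. For any four of them, $p$ is the average of the biases of the sixteen subset sums of the underlying codewords. So $p\le(1+15\beta)/16\le w^4+1/M$, while $n=O(M^{3/2})$.

### B. Upper bound for general codes

*Proof of the upper bound in Theorem 1.* Let $\mathcal C$ have radius $\tau_L+\varepsilon$.

**Weights far from $w_*$.** Let $0<u\le1$ and consider the codewords with $u<|w(x)-w_*|\le2u$. Cover this range by $O(1/u)$ intervals of length $\beta=\kappa u^2/2$. By (3), Lemma 3 applies in each interval, with $w$ the least weight occurring there. So there are $O(u^{-3})$ such codewords. Summing over $u=u_0,2u_0,4u_0,\dots$ gives

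$$\big|\{x\in\mathcal C:\ |w(x)-w_*|>u_0\}\big|\le Cu_0^{-3}. \tag{13}$$

If $\varepsilon>0$, take $u_0=\sqrt\varepsilon$ and cover the remaining weights by $O(\varepsilon^{-1/2})$ intervals of length $\varepsilon/2$. Lemma 3 then gives $|\mathcal C|\le C\varepsilon^{-3/2}$.

**Weights close to $w_*$.** For the bound in terms of $n$, take $u_0=n^{-\gamma/4}$. We may assume that $n$ is large, so that $[w_*-u_0,w_*+u_0]$ is bounded away from $0$ and $1$. Cover this range by intervals of length $\theta=c_1n^{-1/2}$, where $c_1$ is a small constant. Since $\gamma\le2$, we need $O(u_0n^{1/2})$ intervals.

Suppose one interval contains $M\ge1/\theta$ codewords, and let $w$ be their least weight. By (1), any $L$ of them satisfy

$$p<w+\theta-\tau_L\le w^L+\theta .$$

Turn ones into zeros until every word has weight exactly $w$. This does not increase $p$, so Theorem 5 applies to the resulting array. Choose $c_1$ so that its term $C\theta^2$ is at most $1/(2n)$. Then $M\le C\theta n^\gamma$.

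Every interval therefore contains at most $\max\{1/\theta,\,C\theta n^\gamma\}=O(n^{\gamma-1/2})$ codewords. With (13),

$$|\mathcal C|\le C\big(u_0n^\gamma+u_0^{-3}\big)=O(n^{3\gamma/4}).\qquad ∎$$

### C. Construction

*Proof of the lower bound in Theorem 1.* Let $m$ be a large integer and put $J=\lfloor c_1\sqrt m\rfloor$, where $c_1\le1$ is a small constant. Take $J$ classes of $m$ rows each. For $0\le j<J$ let $k_j=\lfloor w_*m\rfloor+j$.

Generate $n$ independent columns. In each column, independently for each class $j$, put ones in a uniformly random $k_j$-subset of that class.

Fix $L$ distinct rows. Let $w=k/m$ be the largest value of $k_j/m$ among their classes, and let $a$ be one of the chosen rows in that class. Let $\pi$ be the probability that all $L$ rows have a one in a given column.

- If the rows lie in one class, then $\pi\le w^{L-1}\frac{k-1}{m-1}\le w^L-w^{L-1}(1-w)/m$.
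- If they meet several classes, then $\pi\le w^{L-1}(w-1/m)$.

Since $|w-w_*|\le J/m$, both cases give $\pi\le w^L-3c_2/m$ for large $m$, with $c_2=c_2(L)>0$. By (3), for small enough $c_1$,

$$w-\pi\ge\tau_L-\tbinom L2\frac{c_1^2}{m}+\frac{3c_2}m\ge\tau_L+\frac{2c_2}m .$$

The quantity $w(x_a)-p$ is an average of $n$ independent $\{0,1\}$-valued variables with mean $w-\pi$. By Hoeffding's inequality, it is at most $\tau_L+c_2/m$ with probability at most $\exp(-2c_2^2n/m^2)$.

There are at most $m^{2L}$ lists. So if $m\le c_3\sqrt{n/\log n}$ for a small constant $c_3$, some outcome satisfies (1) with $\tau=\tau_L+c_2/m$ for all lists. In that outcome no word occurs $L$ times, so there are at least $mJ/(L-1)=\Omega_L(m^{3/2})$ distinct words.

Finally, take $m=\big\lfloor\min\{c_2/\varepsilon,\ c_3\sqrt{n/\log n}\}\big\rfloor$. If this is below the constant required above, a single word suffices. ∎

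## VI. List-decodable codes below the Plotkin point

### A. Reduction to spherical codes

We use the following form of the linear programming bound.

**Theorem 6** (Kabatiansky and Levenshtein [KL78]). *Fix $0<t<1$ and let $\rho=\frac12\big((1-t^2)^{-1/2}-1\big)$. If $M$ unit vectors in $\mathbb R^n$ have pairwise inner products at most $t$, then, as $n\to\infty$,*

$$\tfrac1n\log M\le(1+\rho)\log(1+\rho)-\rho\log\rho+o(1).$$

For small $t$ the main term is $O(t^2\log(1/t))$.

**Lemma 7.** *Fix $\delta>0$ and a sufficiently small $\theta>0$. Suppose an $M\times n$ array has a profile with all $w_k\ge\delta$, has excess at most $\theta$, and has at least $\delta n$ zeros in each row. Then*

$$\tfrac1n\log M\le C\theta^2\log(1/\theta)+o(1).$$

*Proof.* We may assume $M\ge1/\theta$. Apply Lemma 4 and drop the primes. Each row still has at least $\delta n/2$ zeros. Put $P=\mathbf E_kw_k^L$.

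For $a\ne b$, average $p(a,b,a_3,\dots,a_L)$ over uniform $a_3,\dots,a_L$. The list is proper except with probability at most $\binom L2/M$, so

$$\mathbf E_k\,m_k^{L-2}x_{a,k}x_{b,k}\le P+C\theta .$$

Define vectors $y_a\in\mathbb R^n$ by

$$y_{a,k}=m_k^{(L-2)/2}x_{a,k}-w_k^{L-1}m_k^{-(L-2)/2}.$$

By (5) and (7), for $a\ne b$,

$$\mathbf E_k\,y_{a,k}y_{b,k}=\mathbf E_k\,m_k^{L-2}x_{a,k}x_{b,k}-2P+\mathbf E_k\,w_k^L(w_k/m_k)^{L-2}\le C\theta .$$

Wherever $x_{a,k}=0$ we have $|y_{a,k}|\ge\delta^{L-1}$, so $\mathbf E_k\,y_{a,k}^2\ge\delta^{2L-1}/2$. After normalization, the $y_a$ are unit vectors with pairwise inner products at most $C\theta$. Apply Theorem 6. ∎

### B. The rate near the Plotkin point

*Proof of Theorem 2(1).* A code of radius $\tau_L-\varepsilon$ has a constant-weight subcode containing at least a fraction $1/(n+1)$ of its words. Let $w$ be the weight of this subcode. If its size exceeds $L^2/\varepsilon$, Lemma 3 gives $\tau_L-\phi(w)<3\varepsilon$. For small $\varepsilon$, (3) then keeps $w$ away from $0$ and $1$. By (1), every list in the subcode has $p<w-\tau_L+\varepsilon\le w^L+\varepsilon$. Lemma 7 with one block gives the upper bound.

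For the lower bound, draw $M=\lfloor e^{\varepsilon^2n/L}\rfloor$ words with independent $\mathrm{Ber}(w_*)$ entries. By Hoeffding's inequality, a given list has $w(x_1)-p\le\tau_L-\varepsilon$ with probability at most $e^{-2\varepsilon^2n}$. By the union bound, some outcome has no such list. It contains at least $M/(L-1)$ distinct words. ∎

### C. The Elias–Bassalygo bound is never tight

*Proof of Theorem 2(2).* Let $(\lambda_0,\lambda_1,w_0,w_1)$ attain $E=E_L(w,\tau)$. We have $E>0$. Otherwise, strict concavity of $H$ would force $w_i=w$ whenever $\lambda_i>0$, contradicting $\tau<\phi(w)$. In this proof, constants may depend on these parameters but not on the small number $s>0$ chosen below.

Let $\mathcal C$ have constant weight $w$ and radius $\tau$. Partition the coordinates uniformly at random into three blocks of relative lengths $(1-s)\lambda_0$, $(1-s)\lambda_1$ and $s$. Keep the codewords whose relative weights on these blocks are $w_0$, $w_1$ and $w$. All lengths and weights are rounded by $O(1)$ coordinates, with the values $w_i\in\{0,1\}$ kept exact.

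By Stirling's formula, each codeword is kept with probability $2^{-n((1-s)E+o(1))}$. So some partition yields a subcode $\mathcal C'$ with

$$|\mathcal C'|\ge|\mathcal C|\,2^{-n((1-s)E+o(1))}.$$

The profile of $\mathcal C'$ satisfies

$$w-\mathbf E_kw_k^L=(1-s)\big(\lambda_0\phi(w_0)+\lambda_1\phi(w_1)\big)+s\phi(w)+o(1)\le\tau+s$$

for large $n$. Every list has $p<w-\tau$, so $\mathcal C'$ has excess at most $s$.

Delete any block of weight zero. At least $wn$ columns remain, so the excess is now at most $s/w$. The profile is bounded below by a positive constant independent of $s$.

We also need many zeros in each remaining row. We may assume $|\mathcal C'|\ge L$. For distinct $x_1,\dots,x_L\in\mathcal C'$, condition (1) gives more than $\tau n$ coordinates where $x_1$ is $1$ and some other $x_i$ is $0$. None of these coordinates was deleted. Hence some row has at least $\tau n/L$ remaining zeros, and all rows have the same number.

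Lemma 7 now applies to $\mathcal C'$ and gives

$$R_L(w,\tau)\le(1-s)E+Cs^2\log(1/s).$$

For small $s$ the right side is less than $E$. ∎

## VII. Open problems

1. Is $M_L(n,\tau_L)=n^{3/4+o(1)}$ for every fixed $L\ge6$? The loss in Theorem 5 comes from the term $\mu_{j-1}/M$ in (12). Remark 1 shows that this loss is real for $L=4$, but we know of no comparable example for $L\ge6$.
2. Can the logarithm in Theorem 2 be removed? For $L=2$ this is the classical gap between the Gilbert–Varshamov and linear programming bounds near relative distance $1/2$.

## References

[ABL00] A. Ashikhmin, A. Barg and S. Litsyn, A new upper bound on codes decodable into size-2 lists, in *Numbers, Information and Complexity*, Kluwer, 2000.

[ABP19] N. Alon, B. Bukh and Y. Polyanskiy, List-decodable zero-rate codes, *IEEE Trans. Inf. Theory* 65 (2019).

[Alo09] N. Alon, Perturbed identity matrices have high rank: proof and applications, *Combin. Probab. Comput.* 18 (2009).

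[Bli86] V. M. Blinovsky, Bounds for codes in the case of list decoding of finite volume, *Probl. Inf. Transm.* 22 (1986).

[CK86] R. Calderbank and W. M. Kantor, The geometry of two-weight codes, *Bull. London Math. Soc.* 18 (1986).

[KL78] G. A. Kabatiansky and V. I. Levenshtein, Bounds for packings on a sphere and in space, *Probl. Inf. Transm.* 14 (1978).

[Lev98] V. I. Levenshtein, Universal bounds for codes and designs, in *Handbook of Coding Theory*, Elsevier, 1998.

[LLP22] A. Lebedev, V. Lebedev and N. Polyanskii, Two-stage coding over the Z-channel, *IEEE Trans. Inf. Theory* 68 (2022).

[NN93] J. Naor and M. Naor, Small-bias probability spaces: efficient constructions and applications, *SIAM J. Comput.* 22 (1993).

[Pol16] Y. Polyanskiy, Upper bound on list-decoding radius of binary codes, *IEEE Trans. Inf. Theory* 62 (2016).

[PZ21] N. Polyanskii and Y. Zhang, Codes for the Z-channel, arXiv preprint, 2021.

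[Wel74] L. R. Welch, Lower bounds on the maximum cross correlation of signals, *IEEE Trans. Inf. Theory* 20 (1974).

[ZBJ20] Y. Zhang, A. J. Budkuley and S. Jaggi, Generalized list decoding, in *Proc. ITCS*, 2020.
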